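\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\title{Approximating Potential-Based Network Design\\ with One Shortest Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klimm, Pfetsch, Skutella, and Strubberg showed that designing a cheapest
potential-based $s$--$t$ network without conductance bounds admits a fully
polynomial-time approximation scheme, and takes polynomial time if only one
of the two cost types is present. We give a short, self-contained proof.
Taking the potential drops as the variables and rounding them to a uniform
grid turns the approximation scheme into a single shortest path computation in
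an acyclic graph. No optimality conditions, estimates of the optimum, or
constrained shortest path algorithms are needed. We also give a short proof of
their approximation scheme for series-parallel networks with conductance
bounds.
\end{abstract}

\section{Introduction}

In electricity, gas, and water networks, flow is driven by differences of node
potentials. To model this, take a weakly connected digraph $G=(V,A)$ and a
fixed exponent $r\geq1$. Potentials $\pi\in\R^V$ and conductances
$y\in\R_{\geq0}^A$ determine a flow $f\in\R^A$ through
\begin{equation}\label{eq:law}
  f_a=y_a\sign(\Delta\pi_a)\,|\Delta\pi_a|^{1/r},
  \qquad \Delta\pi_a:=\pi_u-\pi_v \quad\text{for } a=(u,v)\in A.
\end{equation}
A negative value is flow against the direction of the arc. The case $r=1$ is
Ohm's law, and $r=2$ describes stationary gas flow.

Klimm, Pfetsch, Skutella, and Strubberg~\cite{KPSS} ask for the cheapest
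conductances that carry one unit of flow from a node $s$ to a node $t\neq s$
while all potentials stay in $[0,B]$, for a given $B>0$. Each arc has a fixed
cost $\gamma_a\geq0$, a variable cost $c_a\geq0$, and a conductance bound
$\bar y_a\in[0,\infty]$. The problem reads
\begin{equation}\label{eq:problem}
\begin{aligned}
  \inf_{x,y,\pi,f}\quad & \sum_{a\in A}(c_ay_a+\gamma_ax_a)\\
  \text{s.t.}\quad & f\in\R^A \text{ is an $s$--$t$ flow of value $1$
      satisfying \eqref{eq:law}},\\
  & 0\leq y_a\leq\bar y_a \ \text{ and }\ (y_a>0\Rightarrow x_a=1)
      \qquad\text{for all } a\in A,\\
  & \pi\in[0,B]^V,\quad x\in\{0,1\}^A.
\end{aligned}
\end{equation}

\subsection{Our Results}

The main theorem of~\cite{KPSS}, their Theorem~5, concerns the case
$\bar y\equiv\infty$. It gives a polynomial-time algorithm if $c\equiv0$ or
$\gamma\equiv0$, and a fully polynomial-time approximation scheme (FPTAS) for
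arbitrary costs. In Section~\ref{sec:unbounded} we reprove it in full.

The idea is to round potential drops. Their total is bounded by the known
number $B$, so a suitable grid can be fixed without looking at the costs.
Rounding drops up could violate this bound, so we first shrink them by a factor
$1+\eps$. By~\eqref{eq:law}, shrinking raises the cost by a factor of at most
$(1+\eps)^{1/r}$. Finding the best solution on the grid is an ordinary shortest
path problem. With $n=|V|$ and $m=|A|$, a sparser version of this algorithm
takes $O(mn\log n/\eps^2)$ operations. The bound in~\cite{KPSS} is
$O(mn(\log n+\log\kappa)/\eps^2)$ for fixed $r$, where $\kappa$ is the largest
ratio of two positive variable costs.

In Section~\ref{sec:sp}, which is independent of Section~\ref{sec:unbounded},
we reprove the other FPTAS of~\cite{KPSS}, for series-parallel graphs with
conductance bounds. Table~\ref{tab:comparison} compares the arguments. We use
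no result of~\cite{KPSS}, and we do not revisit their hardness results.

\begin{table}[t]
\centering\small
\caption{Ingredients of the original proofs and of the proofs given here.}
\label{tab:comparison}
\smallskip
\begin{tabular}{@{}p{2.9cm}p{7.1cm}p{4.3cm}@{}}
\toprule
step & Klimm et al.~\cite{KPSS} & this paper\\
\midrule
reduction to paths & effective resistance, arc splitting, rescaling of the best
  path, separate step for fixed costs & one averaging inequality\\[2pt]
exact algorithm & KKT conditions, elimination of the multiplier
  & H\"older's inequality\\[2pt]
FPTAS & bounds on the multiplier, a grid of multipliers, a restricted shortest
  path FPTAS for each & one shortest path\\[2pt]
series-parallel case & dynamic program, rounding of costs, rounding of
  conductances & dynamic program, rounding of costs\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

The theorems proved here are due to Klimm et al.~\cite{KPSS}, and we know of no
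other proofs of them. Choosing one path of a flow decomposition is their idea;
Lemma~\ref{lem:path} is a shortened form of their argument. The arc lengths
$c_a^{r/(r+1)}$ are theirs as well. Their FPTAS rests on approximation schemes
for restricted shortest paths, due to Hassin~\cite{Hassin} and
Holzm\"uller~\cite{Holzmueller}. Shortest paths had appeared earlier in
problems without fixed costs: see Ghosh, Boyd, and Saberi~\cite{GBS} for the
resistance between two nodes, and Gairing, Harks, and Klimm~\cite{GHK} for
traffic networks.

Written in terms of drops, the problem is a continuous instance of routing with
delay-dependent costs, in which one picks a path and divides a delay budget
among its arcs. Raz and Shavitt~\cite{RS} and Lorenz, Orda, Raz, and
Shavitt~\cite{LORS} give general approximation schemes for discrete versions of
that problem. Our rounding is closest to that of Goel, Ramakrishnan, Kataria,
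and Logothetis~\cite{GRKL}, who round delays rather than costs and accept a path
that exceeds the delay bound by a factor $1+\eps$. What we add is the
observation that in Problem~\eqref{eq:problem} such an excess can be traded for
a small increase in cost. Dynamic programming over pressures in pipeline design
goes back at least to Rothfarb et al.~\cite{RFRSK}.

For series-parallel graphs, the dynamic program is that of Chan et
al.~\cite{CLSWZ}, extended to general $r$ in~\cite{KPSS}. We combine it with a
discretization of the money spent on each arc, as used by Bhaskar, Ligett, and
Schulman~\cite{BLS} for a traffic problem.

\section{Preliminaries}

Reversing an arc negates both sides of~\eqref{eq:law}, so the orientation of
$G$ is immaterial. Paths and walks in $G$ may therefore use arcs in either
direction unless they are called directed. For an arc vector $z$ and a path $P$
we write $z(P):=\sum_{a\in P}z_a$. Throughout, $\eps\in(0,1]$.

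We use flow decomposition in the following form~\cite{AMO}: a nonnegative
$s$--$t$ flow of value $1$ whose support has no directed cycle is a convex
combination of incidence vectors of directed $s$--$t$ paths.

We adopt two conventions of~\cite{KPSS}. First, the infimum
in~\eqref{eq:problem} need not be attained when some $c_a$ vanish, so an exact
solution may give such an arc the conductance $\infty$, understood as a limit.
Second, the exact algorithm for $\gamma\equiv0$ receives the numbers
$c_a^{r/(r+1)}$ as rationals, and approximation schemes are analyzed in exact
real arithmetic. Theorem~\ref{thm:main}(b) does not need the first convention,
and for rational $r$ Remark~\ref{rem:bits} frees it from the second.

\section{Network Design without Conductance Bounds}
\label{sec:unbounded}

Throughout this section $\bar y\equiv\infty$.

\begin{theorem}[{\cite[Theorem~5]{KPSS}}]\label{thm:main}
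Problem~\eqref{eq:problem} with $\bar y\equiv\infty$
\begin{enumerate}
\item[(a)] is solvable in polynomial time if $c\equiv0$ or $\gamma\equiv0$, and
\item[(b)] has an FPTAS for all $c,\gamma\in\R_{\geq0}^A$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:paths} restates the problem in terms of potential drops along
one path. Parts (a) and (b) follow from this restatement, independently of each
other, in Sections~\ref{sec:a} and~\ref{sec:b}.

\subsection{Reduction to Path Solutions}
\label{sec:paths}

By~\eqref{eq:law}, carrying one unit over arc $a$ with potential drop $z>0$
requires conductance $z^{-1/r}$ and thus costs
\[
  w_a(z):=\gamma_a+c_az^{-1/r}.
\]
A \emph{path design} $(P,d)$ is an $s$--$t$ path $P$ together with drops
$d_a>0$, $a\in P$, such that $d(P)\leq B$. Its cost is
$w(P,d):=\sum_{a\in P}w_a(d_a)$.

\begin{lemma}\label{lem:path}
Every path design yields a feasible solution of Problem~\eqref{eq:problem} of
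the same cost. Conversely, for every feasible solution there is a path design
that costs no more.
\end{lemma}

\begin{proof}
Given $(P,d)$, send one unit along $P$ and put $x_a=1$ and $y_a=d_a^{-1/r}$ for
$a\in P$. Give each node of $P$ the sum of the drops between it and $t$ as its
potential, and set all other variables to zero. This solution is feasible and
costs $w(P,d)$.

Conversely, let $(x,y,\pi,f)$ be feasible. Orient the arcs so that $f\geq0$,
and put $d_a:=\Delta\pi_a$. If $f_a>0$, then $d_a>0$, $x_a=1$, and
$y_a=f_ad_a^{-1/r}$. As the potential strictly decreases along these arcs, they
contain no directed cycle. Hence $f$ is a convex combination of directed
$s$--$t$ paths $P$ with weights $\lambda_P>0$; in particular $f\leq1$. Each of
these paths has $d(P)=\pi_s-\pi_t\leq B$ and so gives a path design. Finally,
\[
  \sum_{a\in A}(c_ay_a+\gamma_ax_a)
  \;\geq\;\sum_{a:\,f_a>0}f_a\,w_a(d_a)
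  \;=\;\sum_P\lambda_P\,w(P,d),
\]
so one of these designs costs no more than the given solution.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
\label{sec:a}

If $c\equiv0$, then $w(P,d)=\gamma(P)$. A shortest path for the lengths
$\gamma$, with all drops equal to $B/n$, is optimal.

If $\gamma\equiv0$, put $\ell_a:=c_a^{r/(r+1)}$. For every path design,
H\"older's inequality gives
\[
  \ell(P)=\sum_{a\in P}\bigl(c_ad_a^{-1/r}\bigr)^{\frac r{r+1}}d_a^{\frac1{r+1}}
  \leq w(P,d)^{\frac r{r+1}}B^{\frac1{r+1}},
  \quad\text{that is,}\quad
  w(P,d)\geq \frac{\ell(P)^{1+1/r}}{B^{1/r}}.
\]
The drops $d_a=B\ell_a/\ell(P)$ attain this bound, since they give
$w_a(d_a)=\ell_a(\ell(P)/B)^{1/r}$. If some $\ell_a$ vanish, choose the drops
proportional to $\ell_a+\eta$ instead. The cost is then at most
$(\ell(P)+n\eta)^{1+1/r}/B^{1/r}$, and the bound is attained in the limit
$\eta\downarrow0$. Since the bound increases with $\ell(P)$, a shortest path for
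the lengths $\ell$, with these drops, is optimal.\qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}
\label{sec:b}

Let $K:=\lceil2n/\eps\rceil$ and $h:=B/K$. Define a digraph $G^K$ on
$V\times\{0,\dots,K\}$, in which $(v,k)$ stands for node $v$ at potential $kh$.
For every arc $a$ of $G$, both orderings $u,v$ of its ends, and all
$1\leq j\leq k\leq K$, it has an arc
\[
  (u,k)\longrightarrow(v,k-j)\qquad\text{of length } w_a(jh).
\]
The algorithm computes a shortest directed path in $G^K$ from $(s,K)$ to the set
$\{t\}\times\{0,\dots,K\}$. This path describes an $s$--$t$ walk in $G$ with
positive drops of total at most $B$. Deleting closed subwalks leaves a path
design whose cost is at most the length of the computed path, and we return it.
As $G^K$ is acyclic and has $O(mK^2)$ arcs, this takes $O(mn^2/\eps^2)$
operations.

For the guarantee, let $(P,d)$ be any path design. Round each $d_a/(1+\eps)$ up
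to a multiple $j_ah$ of $h$. Then $j_a\geq1$ and
\[
  \sum_{a\in P}j_ah\;\leq\;\frac B{1+\eps}+nh
  \;\leq\;\frac B{1+\eps}+\frac{\eps B}2\;\leq\;B.
\]
So following $P$ from $(s,K)$ with the steps $j_a$ gives a directed path in
$G^K$ that ends at a copy of $t$. Its length is
\[
  \sum_{a\in P}w_a(j_ah)\;\leq\;\sum_{a\in P}w_a\Bigl(\frac{d_a}{1+\eps}\Bigr)
  \;\leq\;(1+\eps)^{1/r}\,w(P,d)\;\leq\;(1+\eps)\,w(P,d).
\]
By Lemma~\ref{lem:path}, the returned design is thus a feasible solution whose
cost is at most $1+\eps$ times the infimum in~\eqref{eq:problem}.\qed

\medskip
The proof of Theorem~\ref{thm:main} is complete. Two optional modifications
improve the algorithm. Each loses one more factor $1+\eps$, which is absorbed by
dividing $\eps$ by a constant.

\begin{remark}[Running time]\label{rem:time}
Keep only the arcs of $G^K$ whose step $j$ has the form
$\lceil(1+\eps)^i\rceil$ for an integer $i\geq0$. Every integer $j\geq1$ can be
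rounded down to such a value that is at least $j/(1+\eps)$. This preserves
$\sum_aj_a\leq K$ and increases lengths by a factor of at most $1+\eps$. At most
$\lceil1/\eps\rceil$ of the remaining steps are bounded by $\lceil1/\eps\rceil$,
and at most $1+\log_{1+\eps}(\eps K)$ are larger. Thus $O(\log n/\eps)$ steps
remain, and the algorithm takes $O(mn\log n/\eps^2)$ operations.
\end{remark}

\begin{remark}[Rational arithmetic]\label{rem:bits}
Let $r$ and the input be rational. The only irrational quantities needed are the
$K$ conductances $(jh)^{-1/r}$. By bisection, find rationals $\eta_j$ of
polynomial size with $(jh)^{-1/r}\leq\eta_j\leq(1+\eps)(jh)^{-1/r}$. Use the
lengths $\gamma_a+c_a\eta_j$ in $G^K$, and install conductance $\eta_j$ on an
arc traversed with step $j$. The actual drop $\eta_j^{-r}$ is at most $jh$. So
the algorithm returns exactly feasible rational conductances in polynomial time
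on a Turing machine.
\end{remark}

\section{Series-Parallel Network Design with Conductance Bounds}
\label{sec:sp}

With conductance bounds, shrinking a drop may be infeasible. Here we round the
money spent on each arc instead.

\begin{theorem}[{\cite[Section~4.3]{KPSS}}]\label{thm:sp}
Problem~\eqref{eq:problem} with $\bar y\in\R_{\geq0}^A$ and $c\in\R_{>0}^A$ has
an FPTAS on series-parallel graphs with terminals $s$ and $t$.
\end{theorem}

Fix a decomposition of $G$ into binary series and parallel compositions. It has
$2m-1$ parts and can be found in linear time~\cite{VTL}. The \emph{effective
conductance} $C_H(y)$ of a part $H$ is $y_a$ if $H$ is a single arc $a$. If $H$
is composed of two parts with effective conductances $C_1$ and $C_2$, it is
\begin{equation}\label{eq:rules}
  C_1+C_2\quad\text{(parallel)},\qquad
  \bigl(C_1^{-r}+C_2^{-r}\bigr)^{-1/r}\quad\text{(series)},
\end{equation}
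where the second expression is $0$ if $C_1C_2=0$. Both rules are nondecreasing
in $C_1$ and $C_2$, and both are at most $C_1+C_2$. They are known from Gro\ss{}
et al.~\cite{GPSSS}; we include the argument for completeness.

\begin{lemma}\label{lem:sp}
Conductances $0\leq y\leq\bar y$ extend to a feasible solution if and only if
$C_G(y)\geq D:=B^{-1/r}$.
\end{lemma}

\begin{proof}
Prescribe potentials with difference $z$ at the terminals of a part $H$. We
claim that they extend to the inner nodes, with values between the two
prescribed ones, so that the flow~\eqref{eq:law} is conserved at those nodes. We
also claim that every extension conserving flow transports
$C_H(y)\sign(z)|z|^{1/r}$ units. Taking $H=G$ then proves the lemma.

We use induction, the case of one arc being~\eqref{eq:law}. Parallel parts have
the same drop, and their flows add. Parts in series must carry a common flow
$g$. If $C_1,C_2>0$, their drops are $\sign(g)|g|^rC_i^{-r}$. These have equal
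signs, and they add up to $z$ exactly for the claimed value of $g$. If $C_i=0$,
then $g=0$, and we may put the entire drop across part $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
We may assume $C_G(\bar y)\geq D$, as otherwise the instance is infeasible, and
we always let $x$ be the indicator vector of the support of $y$. A feasible $y$
has $\sum_ay_a\geq C_G(y)\geq D$. Its cost therefore lies between
$L:=D\min_ac_a$ and $M:=\sum_a(\gamma_a+c_a\bar y_a)$. The largest conductance
that an amount $z\geq0$ buys on arc $a$ is
\[
  Y_a(z):=\min\bigl\{\bar y_a,\ \max\{0,(z-\gamma_a)/c_a\}\bigr\}.
\]

Let $N:=\lceil2m/\eps\rceil+m$. For each $U=2^iL$ with
$0\leq i\leq\lceil\log_2(M/L)\rceil$, consider coins of value
$\delta:=\eps U/(2m)$. For a part $H$ and $0\leq k\leq N$, let $T(H,k)$ be the
largest effective conductance of $H$ obtainable by distributing $k$ coins among
its arcs. For a single arc, $T(a,k)=Y_a(k\delta)$. If $H$ is composed of $H_1$
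and $H_2$, then by monotonicity $T(H,k)$ is the maximum over $0\leq j\leq k$ of
the rule~\eqref{eq:rules} applied to $T(H_1,j)$ and $T(H_2,k-j)$. Filling the
table takes $O(mN^2)$ operations. Take the least $k$ with $T(G,k)\geq D$, if
there is one, and trace back a feasible solution of cost at most $k\delta$.
Return the cheapest solution found over all $U$. The total time is polynomial in
the input size and $1/\eps$.

Now take any feasible solution, of cost $Z$, and the value $U$ with
$Z\leq U<2Z$. Round the amount it spends on each arc up to whole coins. This
uses at most $Z/\delta+m\leq N$ coins and buys at least the original conductance
on every arc. For this $U$, the algorithm therefore finds a solution of cost at
most $Z+m\delta=Z+\eps U/2\leq(1+\eps)Z$.
\end{proof}

\end{document}
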